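\documentclass[12pt,a4paper]{iopart}
\usepackage{amssymb}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title[Exact phase locking of a chiral superfluid]{Exact phase locking of a chiral superfluid in a bipartite square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Bose-Einstein condensates can occur in the second band of a bipartite optical square lattice, with thermal and quantum fluctuations treated exactly. Okamoto, Huang, H\"oppner and Mathey found that chiral order survives under the one-loop renormalization flow of a classical two-component theory. We prove the corresponding statement for the underlying three-orbital quantum Hamiltonian, at every temperature, filling and interaction strength. In every pure phase the two band minima carry equal condensate weight, and every condensate without a density wave is exactly of $p_x\pm ip_y$ type. For the two-component Hamiltonian no assumption on density waves is needed, and the one-loop separatrices give the exact boundaries between the allowed condensates. The proofs rest on a no-node theorem for infinite lattice systems at any temperature. We do not prove that condensation occurs, and we do not determine the order of the transition.
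\end{abstract}

\section{Introduction}

Bose-Einstein condensates (BECs) that break a discrete symmetry together with the $U(1)$ phase symmetry can be prepared in driven lattices \cite{Struck} and in excited orbital bands \cite{Wu}. In such systems several condensates have the same kinetic energy, and the interaction selects one of them. The energy differences involved are often small, so one has to ask whether the selection survives fluctuations.

The second band of a bipartite square lattice is a well-studied case. It has two degenerate minima, which we call valleys. Mean-field theory predicts a superposition of the valleys with relative phase $\pm\pi/2$, which breaks time-reversal (TR) symmetry \cite{LiuWu,CaiWu}. Experiments support this chiral state \cite{Wirth,Olschlager,Kock}. Its closest competitor is the condensate in a single valley. Okamoto \textit{et al} \cite{Okamoto} reduced the lattice model to a two-component field theory and neglected quantum fluctuations. They showed that the mean-field condition for chiral order is preserved by the one-loop renormalization group (RG) flow, and they argued that the transition is first order. Fluctuations have also been studied in a two-mode model \cite{Hemmerich} and by Monte Carlo simulations of related $p$-band models \cite{Hebert,Li}.

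Exact results are more limited. Perron-Frobenius arguments determine the spin of finite systems of bosons \cite{EL,KT}, but they do not classify the symmetry-broken phases of the infinite system. For classical ferromagnets with Abelian symmetry, such classifications follow from correlation inequalities \cite{Pfister}. We know of no such result for the quantum model of \cite{Okamoto}.

In this paper we prove that the single-valley condensate never occurs in the three-orbital model, and that every condensate without a density wave is chiral (theorem~\ref{lattice}). No expansion and no reduction to one band is involved. For the two-component Hamiltonian we obtain a complete selection rule (theorem~\ref{effective}). The tool is Feynman's no-node theorem \cite{Feynman}, which is usually regarded as an obstacle to TR breaking. We extend it to all periodic equilibrium states at all temperatures (theorem~\ref{nonode}). In a basis that is complex in terms of the original orbitals, it then forces the chiral phase relation. Bounding complex weights by their moduli is the idea of Vafa and Witten \cite{VW}. The additional step here is a resummation in small space-time cells, which extends that bound to operators that do not appear in the Hamiltonian.

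\Sref{model} defines the two models. \Sref{MF} identifies the competing condensates and the sign structure behind them. \Sref{method} contains the theorems and their proofs, and \sref{conc} concludes. Two estimates are deferred to the appendices.

\section{Lattice model and effective field theory}\label{model}

We use the model of \cite{Okamoto}. The $s$ orbitals $b_1$ sit at $\bm r=(n_x,n_y)\in\mathbb Z^2$, and the $p$ orbitals $b_2,b_3$ sit at the plaquette centres $\bm R$. With $\bm d_{1,2}=(\frac12,\pm\frac12)$, the hopping in each plane is
\begin{equation}\label{hop}
\fl H_{xy}=J\sum_{\bm r}b_1^\dagger(\bm r)\big[b_2(\bm r+\bm d_1)-b_2(\bm r-\bm d_1)+b_3(\bm r+\bm d_2)-b_3(\bm r-\bm d_2)\big]+{\rm h.c.}
\end{equation}
As in the main text of \cite{Okamoto}, there is no in-plane hopping between $p$ orbitals. We discretize the free motion along $z$ on a grid of arbitrary spacing, which gives a hopping $-t_z$ between neighbouring planes. Each orbital has an on-site energy $\epsilon_\alpha-\mu$. The interaction in each plane is
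\begin{equation}\label{int}
\fl H_I=\sum_{\bm r}\frac{U_s}{2}n_s(n_s-1)+\sum_{\bm R}\Big\{\frac{U_p}{2}n_p(n_p-1)-\frac{U_p'}{2}\big(L_z^2-n_p\big)\Big\},
\end{equation}
where $n_s=b_1^\dagger b_1$, $n_p=b_2^\dagger b_2+b_3^\dagger b_3$ and $L_z=i(b_2^\dagger b_3-b_3^\dagger b_2)$. We assume only that
\begin{equation}\label{range}
J>0,\qquad t_z>0,\qquad U_s>0,\qquad U_p>U_p'>0 .
\end{equation}
This includes the harmonic value $U_p'=U_p/3$.

The valleys are at $\bm k_1=(\pi,0)$ and $\bm k_2=(0,\pi)$. In a state $\omega$ we measure their condensate amplitudes by
\begin{equation}\label{valley}
\Psi_j=\overline{e^{-i\bm k_j\cdot\bm r}\,\omega\big(b_1(\bm r,z)\big)},\qquad j=1,2,
\end{equation}
where the bar denotes the average over all $s$ sites.

Expanding around the valleys gives two fields $\psi_1,\psi_2$ with equal masses \cite{Okamoto}. We regularize this theory on a cubic lattice, with nearest-neighbour hopping $-t<0$, chemical potential $\mu$ and on-site interaction
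\begin{equation}\label{eff}
\fl W=\frac{g_0}{2}\big(\psi_1^{\dagger2}\psi_1^2+\psi_2^{\dagger2}\psi_2^2\big)+g_{12}\,\psi_1^\dagger\psi_2^\dagger\psi_2\psi_1+\frac{g_u}{2}\big(\psi_1^{\dagger2}\psi_2^2+{\rm h.c.}\big).
\end{equation}
The fields remain quantum operators. The last term describes Umklapp scattering. Up to a common positive factor, the bare values given in \cite{Okamoto} are
\begin{equation}\label{bare}
g_0=\frac{2U_s+U_p+3U_p'}{8},\qquad g_{12}=2g_u=\frac{2U_s+U_p-U_p'}{4}.
\end{equation}

\section{Mean-field theory}\label{MF}

In terms of the pseudospin $S_\alpha=\psi^\dagger\sigma_\alpha\psi$, the interaction \eref{eff} reads
\begin{eqnarray}
W=\frac14\sum_{\alpha=x,y,z}a_\alpha :\!S_\alpha^2\!:\,,\label{spin}\\
a_x=g_0+g_{12}+g_u,\qquad a_y=g_0+g_{12}-g_u,\qquad a_z=2g_0 .\nonumber
\end{eqnarray}
The colons denote normal ordering. We assume that all $a_\alpha>0$, which is the stability condition. A pure condensate points along the axis with the smallest $a_\alpha$. The $z$ axis is a single valley, the $x$ axis is the real superposition $\psi_2=\pm\psi_1$, and the $y$ axis is the chiral state $\psi_2=\pm i\psi_1$. The differences
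\begin{eqnarray}
a_x-a_y=2g_u,\nonumber\\
a_z-a_y=g_0-g_{12}+g_u\equiv G_1,\label{sep}\\
a_z-a_x=g_0-g_{12}-g_u\equiv G_2\nonumber
\end{eqnarray}
vanish on the three separatrix planes of \cite{Okamoto}. Chiral order thus requires $g_u>0$ and $G_1>0$. The values \eref{bare} satisfy both conditions, but $G_1=U_p'/2$ can be much smaller than the other couplings.

The same three states can be identified in the lattice model. Each $p$ orbital is connected by \eref{hop} to two $s$ sites with the same parity of $n_x+n_y$. The orbitals therefore split into an even family $\mathcal E$ and an odd family $\mathcal O$, with no hopping between them. In each plane the families form two interpenetrating Lieb lattices, and each $p$ site carries one orbital of each family. The change of signs
\begin{equation}\label{gauge}
c_1(\bm r)=(-1)^{n_x}b_1(\bm r),\qquad c_{2,3}(\bm R)=-(-1)^{R_x-1/2}\,b_{2,3}(\bm R)
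\end{equation}
turns every hopping amplitude in \eref{hop} into $-J$. Since
\begin{equation}
L_z^2-n_p=2b_2^\dagger b_3^\dagger b_3b_2-\big(b_2^{\dagger2}b_3^2+{\rm h.c.}\big),
\end{equation}
the only term that transfers particles between the families is the pair exchange
\begin{equation}\label{pair}
\frac{U_p'}{2}\big(c_e^{\dagger2}c_o^2+{\rm h.c.}\big).
\end{equation}
Here $c_e$ and $c_o$ are the even and the odd orbital of a $p$ site.

Let $\Phi_e$ and $\Phi_o$ be the averages of $\omega(c_1)$ over the even and the odd $s$ sites. Then \eref{valley} becomes
\begin{equation}\label{convert}
\Psi_1=\frac{\Phi_e+\Phi_o}{2},\qquad \Psi_2=\frac{\Phi_e-\Phi_o}{2}.
\end{equation}
A single-valley condensate has $\Phi_o=\pm\Phi_e$, and the chiral one has $\Phi_o=\pm i\Phi_e$. The real superposition occupies only one Lieb lattice, so it is a checkerboard density wave. The question raised in \cite{Okamoto} is therefore whether fluctuations can unlock the relative phase of $\Phi_e$ and $\Phi_o$.

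\section{No-node method}\label{method}

\subsection{Basic structure of equilibrium states}

We consider periodic boson Hamiltonians with finitely many orbitals per site. They consist of finite-range hopping, on-site energies, and a normal-ordered quartic on-site interaction $W_x$. The interaction conserves the number $n_x$ of particles on site $x$ and obeys
\begin{equation}\label{stable}
W_x\geq un_x^2-Cn_x,\qquad u>0 .
\end{equation}
Throughout, $C$ denotes a constant that does not depend on the volume. Both of our models satisfy \eref{stable}. For \eref{int} this follows from $L_z^2\leq n_p^2$. For \eref{spin} it follows from $\sum_\alpha:\!S_\alpha^2\!:\,=n(n-1)$ and $:\!S_\alpha^2\!:\,\geq-n$.

We use the standard thermodynamic formalism \cite{Ruelle,Israel}, with $k_B=1$. The pressure $p$ is the limit of $(\beta|\Lambda|)^{-1}\ln\Tr e^{-\beta H}$ on large tori $\Lambda$. At $T=0$ it is minus the ground-state energy per site.

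A \textit{periodic state} $\omega$ is a consistent family of density matrices for finite boxes. It is invariant under a lattice of translations $\tau_v$, $v\in\mathcal L$, and has $\omega(n_x^2)<\infty$. For the three-orbital model we take $\mathcal L\subset(2\mathbb Z)^2\times\mathbb Z$, so that \eref{gauge} is also periodic. The state is an \textit{equilibrium state} if its free energy per site has the minimal value $-p$.

Let $X$ be bounded, local and Hermitian, and let $p[X]$ be the pressure of $H-\sum_{v\in\mathcal L}\tau_vX$. Using an equilibrium state $\omega$ as a trial state in the Gibbs variational principle gives
\begin{equation}\label{tangent}
p[X]\geq p+\omega(X)/\Omega ,
\end{equation}
where $\Omega$ is the number of sites in a unit cell of $\mathcal L$.

A \textit{pure phase} is an equilibrium state that is ergodic under $\mathcal L$. For local operators $X,Y$ of degree at most two in the fields, the mean ergodic theorem then gives
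\begin{equation}\label{cluster}
\overline{\omega(X\,\tau_vY)}=\omega(X)\,\omega(Y),
\end{equation}
where the bar is the average over $v\in\mathcal L$. The condensate wave function of a pure phase is $\omega(c_i)$, where $i$ labels the orbitals.

We call $H$ \textit{sign-free} if all its off-diagonal elements in the occupation number basis are nonpositive. Let $H_B$ be the sum of the terms of $H$ inside a box $B$. Two occupation configurations $\eta,\eta'$ of $B$ are \textit{connected} if a sequence of off-diagonal terms of $H_B$ turns one into the other. This divides the configurations into classes. Each class is finite, because the particle number is conserved.

\begin{theorem}[no-node theorem]\label{nonode}
Let $H$ be sign-free and let $T\geq0$. If $\eta$ and $\eta'$ are connected, then every periodic equilibrium state satisfies $\omega(|\eta\rangle\langle\eta'|)\geq0$.
\end{theorem}

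For the Gibbs state of a finite torus this is immediate. That state, however, may be a mixture of phases. The theorem asserts positivity in each phase separately.

\medskip\noindent\textit{Proof.} Let $A=|\eta\rangle\langle\eta'|$ with $\eta\neq\eta'$. Replace $\mathcal L$ by a sublattice so sparse that no term of $H$ touches two translates of $B$. For complex $\zeta$ with $|\zeta|\leq1$, define
\begin{equation}
H(\zeta)=H-\sum_{v\in\mathcal L}\tau_v\big(\zeta A+\zeta^*A^\dagger\big),
\end{equation}
with partition function $Z(\zeta)$ and pressure $p(\zeta)$. We show that this perturbation does not raise the pressure at first order when ${\rm Re}\,\zeta\leq0$.

\textit{Histories and cells.} Expand $Z(\zeta)$ in all off-diagonal terms. This gives a sum over histories of occupation numbers that are periodic in imaginary time. An off-diagonal term of $H$ contributes a positive weight, and so does the diagonal evolution between events. An \textit{insertion} of $A$ or $A^\dagger$ contributes $\zeta$ or $\zeta^*$. The sum converges absolutely, because the moduli add up to $Z(|\zeta|)$.

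Divide $[0,\beta)$ into intervals of length $\delta\leq1$. At $T=0$ we let $\beta\to\infty$ through multiples of $\delta$. A \textit{cell} is the product of a translate of $B$ and one of these intervals. There are $\mathcal N=\beta|\Lambda|/(\delta\Omega)$ cells. A cell is \textit{quiet} in a given history if no particle hops across the boundary of its box during its interval.

\textit{Quiet cells.} Fix all events except those inside quiet cells. Fix also the configurations $\xi$ and $\xi'$ with which each quiet cell begins and ends. The diagonal part of $H$ is a sum of on-site terms, so the remaining sum factorizes. Each quiet cell contributes
\begin{equation}
K_\zeta=\langle\xi'|\,e^{-\delta(H_B-\zeta A-\zeta^*A^\dagger)}\,|\xi\rangle .
\end{equation}

Let $\mathcal C$ be the class that contains $\eta$ and $\eta'$. Unless both $\xi$ and $\xi'$ lie in $\mathcal C$, no insertion can occur and $K_\zeta=K_0$. If both lie in $\mathcal C$, then $K_0>0$ because they are connected. In that case
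\begin{equation}
K_\zeta=K_0+\zeta K'+\zeta^*K''+O(|\zeta|^2),\qquad K',K''\geq0,
\end{equation}
and therefore
\begin{equation}
|K_\zeta|^2=K_0^2+2K_0(K'+K'')\,{\rm Re}\,\zeta+O(|\zeta|^2).
\end{equation}
The class $\mathcal C$ is finite. Hence there is a constant $C_\delta$ such that, for all $\xi$ and $\xi'$,
\begin{equation}\label{quiet}
|K_\zeta|\leq(1+C_\delta|\zeta|^2)\,K_0\qquad{\rm if}\ \ {\rm Re}\,\zeta\leq0 .
\end{equation}

We apply \eref{quiet} in every quiet cell, take moduli of all other weights, and expand $K_0$ into histories again. The result is
\begin{equation}\label{reduce}
Z(\zeta)\leq(1+C_\delta|\zeta|^2)^{\mathcal N}\,\widetilde Z .
\end{equation}
Here $\widetilde Z$ is the sum over histories in which each insertion has weight $|\zeta|$ and no quiet cell contains an insertion.

\textit{The other cells.} An insertion that contributes to $\widetilde Z$ needs a boundary hop within a time $\delta$. Such coincidences are rare when $\delta$ is small. Lemma~\ref{rare} in \ref{appA} proves that
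\begin{equation}\label{rest}
\widetilde Z\leq Z(0)\,\big(1+C|\zeta|\delta^{3/2}\big)^{\mathcal N},
\end{equation}
with $C$ independent of $\delta$ and $\zeta$.

\textit{Conclusion.} Combining \eref{tangent}, \eref{reduce} and \eref{rest}, we obtain for ${\rm Re}\,\zeta\leq0$
\begin{equation}\label{final}
2\,{\rm Re}\big[\zeta\,\omega(A)\big]\leq\Omega\,[p(\zeta)-p]\leq C|\zeta|\delta^{1/2}+C_\delta|\zeta|^2/\delta .
\end{equation}
Divide by $|\zeta|$. Let $\zeta\to0$ along a fixed ray, and then let $\delta\to0$. The rays $\zeta/|\zeta|=\pm i$ give ${\rm Im}\,\omega(A)=0$. The ray $\zeta/|\zeta|=-1$ gives ${\rm Re}\,\omega(A)\geq0$.\proofend

\subsection{Phase locking by pair exchange}

We now specialize to Hamiltonians with two families of orbitals $\mathcal E$ and $\mathcal O$, of the form
\begin{equation}\label{class}
H=-\sum_{i\neq j}t_{ij}c_i^\dagger c_j+\sum_x\Big[D_x+w_x\big(c_e^{\dagger2}c_o^2+{\rm h.c.}\big)_x\Big].
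\end{equation}
In addition to the general conditions above, we assume the following.
\begin{enumerate}
\item The amplitudes $t_{ij}=t_{ji}\geq0$ vanish between different families, and each family is connected by nonzero amplitudes.
\item $D_x$ depends only on the occupation numbers of site $x$.
\item $w_x\geq0$, and $w_x>0$ on some sites.
\end{enumerate}
The two families may have different lattices, hopping amplitudes and interactions. We define the chirality and its spontaneous value by
\begin{equation}\label{m}
\fl M=\sum_{x:\,w_x>0}i\big(c_e^\dagger c_o-c_o^\dagger c_e\big)_x,\qquad m=\lim_{h\downarrow0}\frac{p_M(h)-p}{h},
\end{equation}
where $p_M(h)$ is the pressure of $H-hM$. This pressure is even and convex in $h$, so $m$ exists and is nonnegative.

\begin{theorem}[phase locking]\label{lock}
Let $\omega$ be a pure phase of \eref{class} at any $T\geq0$.

{\rm(a)} For all $i\in\mathcal E$ and $j\in\mathcal O$, ${\rm Re}\,\omega(c_i^\dagger c_j)=0$.

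{\rm(b)} There are a phase $\varphi$, a single sign, and functions $f,g\geq0$ such that
\begin{equation}\label{form}
\omega(c_i)=e^{i\varphi}f_i\quad(i\in\mathcal E),\qquad\omega(c_j)=\pm ie^{i\varphi}g_j\quad(j\in\mathcal O).
\end{equation}

{\rm(c)} If neither $f$ nor $g$ vanishes identically, then $m>0$.
\end{theorem}

\noindent\textit{Proof.} Put $\tilde c_j=ic_j$ for $j\in\mathcal O$. This leaves the hopping unchanged and reverses the sign of the pair exchange. In the new basis $H$ is sign-free. A phase rotation of this kind also underlies quantum Monte Carlo simulations of $p$-band bosons \cite{Hebert}.

Take $i,i'\in\mathcal E$ and $j,j'\in\mathcal O$. In a box $B$ that contains them, the operator $c_i^\dagger c_{i'}^\dagger\tilde c_j\tilde c_{j'}$ is a sum of terms $|\eta\rangle\langle\eta'|$ with positive coefficients. If $B$ is large enough, $\eta$ and $\eta'$ are connected in every term. Indeed, the two particles can hop from $j$ and $j'$ to a site with $w_x>0$, change family there, and hop on to $i$ and $i'$. The expansion converges absolutely in $\omega$, since $\omega(n_x^2)<\infty$. Theorem~\ref{nonode} thus gives
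\begin{equation}\label{four}
\omega\big(c_i^\dagger c_{i'}^\dagger\tilde c_j\tilde c_{j'}\big)\geq0 .
\end{equation}
In the same way, $\omega(c_k^\dagger c_l)\geq0$ whenever $k$ and $l$ belong to the same family.

Let $X=c_i^\dagger\tilde c_j$. By \eref{four}, $\omega(X\tau_vX)\geq0$ for all $v$. Averaging with \eref{cluster} gives $\omega(X)^2\geq0$. Hence $\omega(X)$ is real, and $\omega(c_i^\dagger c_j)=-i\omega(X)$ is imaginary. This proves (a).

Next apply \eref{cluster} with $X=c_k^\dagger$ and $Y=c_l$. The product $\omega(c_k)^*\omega(c_l)$ is nonnegative within a family, and by (a) it is imaginary between the families. This proves (b). Part (c) follows from a variant of the cell estimate and is proved in \ref{appB}.\proofend

\subsection{Phase diagram}

By \sref{MF}, the three-orbital model has the form \eref{class} with $w_x=U_p'/2$ on the $p$ sites. On neighbouring $p$ sites of a plane, the roles of $b_2$ and $b_3$ as even and odd orbitals are interchanged. The operator $M$ is therefore the staggered orbital angular momentum.

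\begin{theorem}[three-orbital model]\label{lattice}
Assume \eref{range}, and let $\mu$, $\epsilon_\alpha$ and $T\geq0$ be arbitrary. Every pure phase has the following properties.

{\rm(a)} The valleys have equal condensate weight, $|\Psi_1|=|\Psi_2|$. In particular, there is no single-valley condensate.

{\rm(b)} A condensate that occupies both Lieb lattices breaks TR symmetry, and the spontaneous staggered angular momentum $m$ is then positive.

{\rm(c)} If the condensate density $|\omega(b_1)|^2$ is nonzero and is the same on all $s$ sites, then $\Psi_2=\pm i\Psi_1\neq0$.
\end{theorem}

\noindent\textit{Proof.} Let $\bar f$ and $\bar g$ be the averages of $f$ and $g$ over the even and the odd $s$ sites. Equations \eref{convert} and \eref{form} give
\begin{equation}
\Psi_1=\frac{e^{i\varphi}}{2}\big(\bar f\pm i\bar g\big),\qquad\Psi_2=\frac{e^{i\varphi}}{2}\big(\bar f\mp i\bar g\big),
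\end{equation}
which proves (a). The hypothesis of (c) implies $\bar f=\bar g>0$, and so $\Psi_2=\mp i\Psi_1$.

For (b), choose $i$ and $j$ with $f_ig_j>0$. The spatial average of $\omega(c_i^\dagger\tau_vc_j)$ is $\pm if_ig_j$. Time reversal acts as complex conjugation in the real basis \eref{gauge}, so it changes the sign of this gauge-invariant quantity. Finally, $m>0$ by theorem~\ref{lock}(c).\proofend

The theorem holds however small $U_p'$ is compared with $U_s$, $J$ or $T$. Thus fluctuations never reverse the preference for the chiral state over the single-valley state, which is the question examined in \cite{Okamoto}. The only non-chiral condensate that it leaves open is the density wave on one Lieb lattice. In mean-field theory that state is disfavoured by $2g_u$, which includes the repulsion $U_s$.

For the two-component Hamiltonian the density wave can be excluded as well, because the hopping is invariant under pseudospin rotations.

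\begin{theorem}[two-component model]\label{effective}
Let all $a_\alpha>0$, and let $t>0$, $\mu$ and $T\geq0$ be arbitrary.

{\rm(a)} If $g_u>0$ and $G_1>0$, every pure phase satisfies
\begin{equation}
\omega(S_x)=\omega(S_z)=0,\qquad\omega(\psi_2)=\pm i\,\omega(\psi_1)
\end{equation}
at every site, with a sign that does not depend on the site. If the condensate is nonzero, the spontaneous value of $S_y$ is positive.

{\rm(b)} More generally, if one $a_\alpha$ is strictly smaller than the other two, then the mean pseudospin and the condensate of every pure phase point along the axis $\alpha$, or vanish.
\end{theorem}

\noindent\textit{Proof.} Take $c_e=\psi_1$ and $c_o=\psi_2$. The Hamiltonian has the form \eref{class} with $w_x=g_u/2>0$. Theorem~\ref{lock} gives $\omega(S_x)=0$ and the form \eref{form} of the condensate.

Now take instead $c_{e,o}=(\psi_1\pm\psi_2)/\sqrt2$. The hopping is unchanged, $S_x$ is diagonal, and
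\begin{equation}
S_z=c_e^\dagger c_o+c_o^\dagger c_e,\qquad S_y=i\big(c_e^\dagger c_o-c_o^\dagger c_e\big).
\end{equation}
By \eref{spin}, the Hamiltonian again has the form \eref{class}, this time with $w_x=(a_z-a_y)/4=G_1/4>0$. Theorem~\ref{lock} gives $\omega(S_z)=0$ and
\begin{equation}
0=2\,{\rm Re}\big[\omega(c_e)^*\omega(c_o)\big]=|\omega(\psi_1)|^2-|\omega(\psi_2)|^2 .
\end{equation}
Hence $f=g$ in the first basis. There $M=-\sum S_y$, and theorem~\ref{lock}(c) completes the proof of (a). Part (b) follows by a pseudospin rotation that permutes the $a_\alpha$.\proofend

The planes \eref{sep}, found in \cite{Okamoto} as separatrices of the one-loop flow, therefore decide the type of condensate exactly. For the couplings \eref{bare}, no non-chiral condensate can lie between the thermal gas and the chiral superfluid. Chirality sets in either together with condensation or before it. The second possibility is the chiral liquid found numerically in two dimensions \cite{Li}.

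The first half of the proof does not use the equality of the valley masses. If the valleys have different positive hopping amplitudes and $g_u>0$, a condensate that occupies both valleys still has relative phase $\pm\pi/2$.

\section{Conclusions}\label{conc}

We have replaced the one-loop argument for the persistence of chiral order by exact statements about the quantum Hamiltonians. In the three-orbital model, pair exchange locks the two Lieb lattices in quadrature at all temperatures and interaction strengths. This excludes the single-valley condensate and makes every condensate without a density wave chiral. In the two-component model every condensate is chiral when $g_u>0$ and $G_1>0$. Both results follow from a no-node theorem that holds in each phase of an infinite system.

Several questions are not settled here. The theorems constrain condensates but do not establish their existence. For the three-orbital model we have not excluded the density wave, and we have not treated in-plane hopping between $p$ orbitals, which in general destroys the sign structure. The order of the transition also remains open. On the plane $G_2=0$ the theory has the symmetry $O(2)\times O(2)$, and there Monte Carlo simulations \cite{Galteland} and the conformal bootstrap \cite{Reehorst} support the first-order scenario of \cite{Okamoto}. Our results hold whatever the order is, including at a point of phase coexistence.

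\appendix

\section{Cells with boundary hopping}\label{appA}

Hopping into a box is an unbounded operator, so we first need a density bound that does not rely on translation invariance. The constants in this appendix depend only on $B$, on $u$, on the range of the hopping, and on upper bounds for $T$ and the couplings.

\begin{lemma}\label{density}
Multiply the hopping amplitudes of $H$ by arbitrary bond-dependent factors in $[1,\lambda]$. In the Gibbs state on any torus, $\langle n_x\rangle\leq C\lambda$ for all $x$.
\end{lemma}

\noindent\textit{Proof.} We use a weak form of the energy-entropy inequality \cite{FV}. Let $P_k$ be the Gibbs weight of the eigenstate $|k\rangle$. For any orbital $i$, the inequality $\ln y\geq1-1/y$ gives
\begin{eqnarray}
\beta\big\langle c_i^\dagger[H,c_i]\big\rangle&=\sum_{k,l}|\langle l|c_i|k\rangle|^2\,P_k\ln\frac{P_k}{P_l}\nonumber\\
&\geq\sum_{k,l}|\langle l|c_i|k\rangle|^2(P_k-P_l)=\big\langle[c_i^\dagger,c_i]\big\rangle=-1 .
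\end{eqnarray}
Sum this over the orbitals of a site $x$. Since $W_x$ is normal-ordered with two creation operators, $\sum_ic_i^\dagger[W_x,c_i]=-2W_x$. The quadratic terms of $H$ are bounded using $|\langle c_i^\dagger c_j\rangle|\leq n_*$, where $n_*=\max_x\langle n_x\rangle$. We obtain
\begin{equation}
2\langle W_x\rangle\leq CT+C\lambda n_* .
\end{equation}
Choose $x$ to be a site where the maximum is attained. Then \eref{stable} and $\langle n_x^2\rangle\geq n_*^2$ give $2un_*^2\leq CT+C\lambda n_*$, which proves the claim.\proofend

\begin{lemma}\label{rare}
For sign-free $H$, $|\zeta|\leq1$ and $\delta\leq1$, the sum $\widetilde Z$ satisfies \eref{rest}.
\end{lemma}

\noindent\textit{Proof.} Group the histories in $\widetilde Z$ by the set $\mathcal S$ of cells that contain an insertion, and call the partial sum $\widetilde Z_{\mathcal S}$. A cell of $\mathcal S$ contains $k\geq1$ insertions and $\nu\geq1$ boundary hops. For any $\lambda\geq1$,
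\begin{equation}\label{mark}
|\zeta|^k\leq\frac{|\zeta|\delta}{\lambda}\;\delta^{-k}\lambda^\nu .
\end{equation}
Let $\mathcal S_q$ be the set of boxes whose cell in the $q$th time interval belongs to $\mathcal S$. Define $H_q$ from $H$ by two changes in each of these boxes: multiply the hopping across its boundary by $\lambda$, and add $-(A+A^\dagger)/\delta$.

All weights are positive. After using \eref{mark} we may therefore drop the constraints $k,\nu\geq1$ and resum the histories. H\"older's inequality for the trace of $\beta/\delta$ factors gives
\begin{equation}\label{holder}
\fl\widetilde Z_{\mathcal S}\leq\Big(\frac{|\zeta|\delta}{\lambda}\Big)^{|\mathcal S|}\Tr\prod_qe^{-\delta H_q}\leq\Big(\frac{|\zeta|\delta}{\lambda}\Big)^{|\mathcal S|}\prod_q\big(\Tr e^{-\beta H_q}\big)^{\delta/\beta}.
\end{equation}

Since $\|A+A^\dagger\|=1$, removing the terms with $A$ changes $\ln\Tr e^{-\beta H_q}$ by at most $\beta|\mathcal S_q|/\delta$. Next let the factor on the boundary hopping vary from $1$ to $\lambda$. By lemma~\ref{density}, the derivative of the logarithm of the trace with respect to this factor is at most $C\beta|\mathcal S_q|\lambda$. Hence
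\begin{equation}
\Tr e^{-\beta H_q}\leq Z(0)\exp\big[\beta|\mathcal S_q|\,(\delta^{-1}+C\lambda^2)\big].
\end{equation}
We insert this into \eref{holder} and choose $\lambda=\delta^{-1/2}$, which yields
\begin{equation}
\widetilde Z_{\mathcal S}\leq Z(0)\,\big(C|\zeta|\delta^{3/2}\big)^{|\mathcal S|}.
\end{equation}
The sum over all subsets $\mathcal S$ of the $\mathcal N$ cells gives \eref{rest}.\proofend

\section{Spontaneous angular momentum}\label{appB}

Here we prove theorem~\ref{lock}(c). We work in the basis $\tilde c_j=ic_j$, where $M=\sum(c_e^\dagger\tilde c_o+{\rm h.c.})$. The Hamiltonian $H'=H-h'M$ is then sign-free for $h'\geq0$.

Fix $i\in\mathcal E$ and $j\in\mathcal O$. Choose a box $B$ in which both orbitals are joined by hopping to a common site with $w_x>0$. Let $A=|\eta\rangle\langle\eta'|$ be a term in the expansion of $c_i^\dagger\tilde c_j$. The classes of $\eta$ and $\eta'$ under $H_B$ are different, because $H_B$ conserves the parity of the number of particles in $\mathcal E$.

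We repeat the proof of theorem~\ref{nonode} with real $\zeta=\pm h$. This time we compare $K_\zeta$ with
\begin{equation}
K^M=\langle\xi'|e^{-\delta H_B'}|\xi\rangle\geq K_0 .
\end{equation}
There are three cases.
\begin{enumerate}
\item If $\xi$ or $\xi'$ lies outside the two classes, then $K_\zeta=K_0$.
\item If both lie in the same one of the two classes, then $K_0>0$ and only even powers of $\zeta$ contribute. Hence $|K_\zeta|\leq(1+C_\delta h^2)K_0$.
\item If they lie in different ones, then $|K_\zeta|\leq C_\delta h$. In this case $\xi$ and $\xi'$ are joined by terms of $H_B$ and a single term of $M$. The first order in $h'$ therefore gives $K^M\geq c_\delta h'$ with $c_\delta>0$.
\end{enumerate}
We set $h'=C_\delta h/c_\delta$ and take $h$ so small that $h'\leq1$. In all three cases, $|K_\zeta|\leq(1+C_\delta h^2)K^M$.

Every history of $H$ is also a history of $H'$ with the same weight. Thus \eref{reduce} holds with $\widetilde Z$ built from $H'$. Lemma~\ref{rare} applies to $H'$ with a constant that is uniform in $h'\leq1$. In place of \eref{final} we obtain
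\begin{equation}
\fl\pm2h\,{\rm Re}\,\omega(A)\leq\Omega\,\big[p_M(C_\delta h/c_\delta)-p\big]+Ch\delta^{1/2}+C_\delta h^2/\delta .
\end{equation}

Suppose that $m=0$. The first term on the right is then $o(h)$ at fixed $\delta$. Dividing by $h$ and letting first $h\to0$ and then $\delta\to0$ gives ${\rm Re}\,\omega(A)=0$. Summing over $A$ shows that ${\rm Re}\,\omega(c_i^\dagger\tilde c_j)=0$. The imaginary part vanishes by theorem~\ref{lock}(a). Hence $\omega(c_i^\dagger c_j)=0$ for all $i\in\mathcal E$ and $j\in\mathcal O$, and \eref{cluster} gives $f_ig_j=0$. One of $f$ and $g$ therefore vanishes identically, which proves (c).\proofend

\section*{References}
\begin{thebibliography}{99}
\bibitem{Struck} Struck J \textit{et al} 2011 \textit{Science} \textbf{333} 996
\bibitem{Wu} Wu C 2009 \textit{Mod. Phys. Lett.} B \textbf{23} 1
\bibitem{LiuWu} Liu W V and Wu C 2006 \textit{Phys. Rev.} A \textbf{74} 013607
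\bibitem{CaiWu} Cai Z and Wu C 2011 \textit{Phys. Rev.} A \textbf{84} 033635
\bibitem{Wirth} Wirth G, \"Olschl\"ager M and Hemmerich A 2011 \textit{Nat. Phys.} \textbf{7} 147
\bibitem{Olschlager} \"Olschl\"ager M \textit{et al} 2013 \textit{New J. Phys.} \textbf{15} 083041
\bibitem{Kock} Kock T \textit{et al} 2015 \textit{Phys. Rev. Lett.} \textbf{114} 115301
\bibitem{Okamoto} Okamoto J, Huang W-M, H\"oppner R and Mathey L 2017 Critical behavior of a chiral superfluid in a bipartite square lattice, arXiv:1708.07550
\bibitem{Hemmerich} Hemmerich A 2019 Bosons condensed in two modes with flavour-changing interaction, arXiv:1901.08412
\bibitem{Hebert} H\'ebert F, Cai Z, Rousseau V G, Wu C, Scalettar R T and Batrouni G G 2013 \textit{Phys. Rev.} B \textbf{87} 224505
\bibitem{Li} Li X, Paramekanti A, Hemmerich A and Liu W V 2014 \textit{Nat. Commun.} \textbf{5} 3205
\bibitem{EL} Eisenberg E and Lieb E H 2002 \textit{Phys. Rev. Lett.} \textbf{89} 220403
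\bibitem{KT} Katsura H and Tasaki H 2013 \textit{Phys. Rev. Lett.} \textbf{110} 130405
\bibitem{Pfister} Pfister C-E 1982 \textit{Commun. Math. Phys.} \textbf{86} 375
\bibitem{Feynman} Feynman R P 1972 \textit{Statistical Mechanics: A Set of Lectures} (Reading, MA: Benjamin)
\bibitem{VW} Vafa C and Witten E 1984 \textit{Phys. Rev. Lett.} \textbf{53} 535
\bibitem{Ruelle} Ruelle D 1969 \textit{Statistical Mechanics: Rigorous Results} (New York: Benjamin)
\bibitem{Israel} Israel R B 1979 \textit{Convexity in the Theory of Lattice Gases} (Princeton, NJ: Princeton University Press)
\bibitem{Galteland} Galteland P N, Babaev E and Sudb{\o} A 2015 arXiv:1503.05583
\bibitem{Reehorst} Reehorst M, Rychkov S, Sirois B and van Rees B C 2024 arXiv:2405.19411
\bibitem{FV} Fannes M and Verbeure A 1977 \textit{Commun. Math. Phys.} \textbf{55} 125
\end{thebibliography}

\end{document}
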